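\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}[theorem]{\sc Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\F}{\mathbb F}

\begin{document}
\title[Sharp bounds for Engel graphs]{Sharp bounds for the connectivity of the Engel graphs of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Engel graph of a finite group $G$ has undirected diameter at most $4$. When $G/Z_\infty(G)$ is neither Frobenius nor almost simple, we show that the directed diameter is also at most $4$, and that the $n$-Engel graph is strongly connected, of diameter at most $5$, once $n$ reaches an explicit threshold depending on the length of the upper central series. The three diameter bounds and the threshold are best possible.
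\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Replacing the commutator by an Engel word in the definition of the commuting graph of $G$ produces a family of directed graphs, proposed by Cameron \cite{cam}. Put $[x,{}_0y]=x$ and $[x,{}_{n+1}y]=[[x,{}_ny],y]$. We write $x\mapsto_n y$ if $[x,{}_ny]=1$, and $x\mapsto y$ if this holds for some $n\geq1$. The \emph{Engel graph} $\Gamma(G)$ has vertex set $G\setminus Z_\infty(G)$, where $Z_\infty(G)$ is the hypercenter, and its arcs are given by $\mapsto$. The \emph{$n$-Engel graph} $\Gamma_n(G)$ has arcs given by $\mapsto_n$, and its vertices are the elements outside
$$I_n(G)=\{x\in G\mid x\mapsto_n y\text{ and }y\mapsto_n x\text{ for all }y\in G\}.$$
Thus $\Gamma_1(G)$ is the commuting graph. We use $\diam$ for the directed diameter. The \emph{undirected diameter} is the diameter of the graph obtained by forgetting the directions.

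The connectivity of these graphs was first studied by Detomi, Lucchini and Nemmi \cite{DLN}. They proved that $\Gamma(G)$ is weakly connected, with undirected diameter at most $10$, and that it is strongly connected if $G/Z_\infty(G)$ is neither Frobenius nor almost simple. Under the latter hypothesis they also showed that $\diam\Gamma(G)\leq4$ if $G$ is soluble, and that $\Gamma_2(G)$ is strongly connected if $Z_\infty(G)=1$. The almost simple groups with strongly connected Engel graph were classified by Lucchini and Spiga \cite{LS}, and Dalla Volta, Mastrogiacomo and Spiga \cite{DMS} found the least $n\geq 2$ for which their $n$-Engel graph is strongly connected. In \cite{LS2} it is shown that a strongly connected Engel graph has diameter at most $16$, and at most $12$ if $G/Z_\infty(G)$ is not almost simple.

In this paper we give both main theorems of \cite{DLN} a sharp form. We begin with weak connectivity.

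\begin{theorem}\label{weak}
Let $G$ be a finite non-nilpotent group. The undirected diameter of $\Gamma(G)$ is at most $4$, and it is at most $3$ unless $G/Z_\infty(G)$ is almost simple. It equals $4$ for every simple Suzuki group $\Sz(q)$.
\end{theorem}

For strong connectivity, we show that the bound known for soluble groups holds throughout the range of \cite[Theorem 1.2]{DLN}. We also determine how long the Engel words have to be when the hypercenter is non-trivial. The \emph{hypercentral length} of $G$ is the least $m\geq 0$ with $Z_m(G)=Z_\infty(G)$. Set
$$\nu(0)=2,\qquad \nu(m)=\max\{3,m+1\}\quad\text{for }m\geq1.$$

\begin{theorem}\label{strong}
Let $G$ be a finite non-nilpotent group of hypercentral length $m$, and suppose that $G/Z_\infty(G)$ is neither Frobenius nor almost simple. Then:
\begin{enumerate}
\item $\diam\Gamma(G)\leq4$;
\item for every $n\geq\nu(m)$, the graph $\Gamma_n(G)$ is strongly connected and $\diam\Gamma_n(G)\leq5$.
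\end{enumerate}
\end{theorem}

None of the numbers $4$, $5$ and $\nu(m)$ can be lowered, even for soluble groups.

\begin{theorem}\label{sharp}
Among the soluble groups satisfying the hypotheses of Theorem \ref{strong} there are:
\begin{enumerate}
\item for every $n\geq2$, a group $G$ with trivial center such that $\diam\Gamma(G)=4$ and $\diam\Gamma_n(G)=5$;
\item for every $m\geq0$, a group $G$ of hypercentral length $m$ such that $\Gamma_{\nu(m)-1}(G)$ is not strongly connected.
\end{enumerate}
\end{theorem}

In particular, no single Engel word suffices for all the groups in \cite[Theorem 1.2]{DLN}. Soluble groups with $\diam\Gamma(G)=4$, and the case $m=1$ of (2), were already given in \cite{DLN}. We do not determine all the almost simple groups whose Engel graph has undirected diameter $4$.

The bound $10$ in \cite{DLN} is deduced from the diameter of the soluble graph. Our proof of Theorem \ref{weak} instead finds, in each almost simple group, a set of vertices which are pairwise at distance at most $2$ and which contains a neighbor of every vertex. Arcs are produced by finding an element $y$ such that $y$ and $y^x$ generate a nilpotent group, as is done for several families in \cite{DLN,LS,DMS}. For most groups of Lie type we obtain $y$ from a trace computation modulo the characteristic. Trace computations of this kind go back to Baer's work on polarities \cite{baer}. They are applied to opposition in generalized polygons in \cite{PTV}; see also \cite{DPV}. Theorems \ref{weak} and \ref{strong} depend on the classification of the finite simple groups. For the sporadic groups we use published tables and no new machine computation.

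Section \ref{sec:2} contains the basic lemmas and reduces Theorem \ref{weak} to almost simple groups. Theorem \ref{strong} is proved in Section \ref{sec:3} and Theorem \ref{sharp} in Section \ref{sec:4}. Section \ref{sec:5} deals with almost simple groups and completes the proof of Theorem \ref{weak}.

\section{Preliminary results}\label{sec:2}

All groups are finite. We say that $x$ and $y$ are \emph{adjacent} if $x\mapsto y$ or $y\mapsto x$, and we write $\delta(x,y)$ for the undirected distance in $\Gamma(G)$. Paths may repeat vertices. We denote by $F(G)$ the Fitting subgroup and by $\gamma_\infty(G)$ the last term of the lower central series.

\begin{lemma}\label{arcs}
Let $x,y\in G$.
\begin{enumerate}
\item If $\gen{y,y^x}$ is nilpotent, then $x\mapsto y$. If it is abelian, then $x\mapsto_2y$.
\item If $x$ normalizes a nilpotent subgroup containing $y$, then $x\mapsto y$. If this subgroup is abelian, then $x\mapsto_2y$.
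\item If $x$ and $y$ are distinct involutions, then $x\mapsto xy$ and $y\mapsto xy$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $[x,y]=(y^x)^{-1}y\in\gen{y,y^x}$. Part (2) is a special case of (1), and (3) is a special case of (2).
\end{proof}

The next lemma is essentially \cite[Lemma 5.8]{DLN}.

\begin{lemma}\label{trap}
Let $y\in L\leq G$, and suppose that $y^g\in L$ only if $g\in L$. Then $x\mapsto y$ implies $x\in L$. The hypothesis is satisfied if $G=K\rtimes L$ and $C_K(y)=1$.
\end{lemma}
\begin{proof}
If $[g,y]=(y^g)^{-1}y\in L$, then $g\in L$. Apply this repeatedly, starting from $[x,{}_ny]=1\in L$. For the last assertion let $g=kl$ with $k\in K$ and $l\in L$. If $y^g\in L$, then $[y,k]\in K\cap L=1$, so $k=1$.
\end{proof}

\begin{lemma}\label{lift}
Let $G$ have hypercentral length $m$, and let $\bar G=G/Z_\infty(G)$.
\begin{enumerate}
\item If $\bar x\mapsto_k\bar y$, then $x\mapsto_{k+m}y$. If moreover $y\in\gamma_\infty(G)$, then $x\mapsto_{k+1}y$.
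\item If $n\geq\max\{1,m\}$, then $I_n(G)=Z_\infty(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we have $[x,{}_ky]\in Z_m(G)$, and $Z_m(G)$ centralizes $\gamma_\infty(G)$. In (2) the inclusion $Z_m(G)\subseteq I_n(G)$ is clear. The reverse inclusion holds because the right Engel elements of a finite group form its hypercenter \cite[12.3.7]{rob}.
\end{proof}

Hence $x\mapsto y$ if and only if $\bar x\mapsto\bar y$. So, as in \cite[Lemma 2.1]{DLN}, we may assume $Z(G)=1$ when bounding the directed or undirected diameter of $\Gamma(G)$.

\begin{theorem}\label{fpf}
Let $G$ admit an automorphism with no non-trivial fixed points. Then $G$ is soluble \textup{(Rowley \cite{row})}. If the automorphism has prime order, then $G$ is nilpotent \textup{(Thompson, see \cite[Theorem 10.2.1]{gor})}.
\end{theorem}

\begin{lemma}\label{comp}
Suppose that $F(G)=1$, and let $S$ be a simple direct factor of the socle of $G$. For every $x\in G$ there is $1\neq c\in S$ with $x\mapsto_2c$.
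\end{lemma}
\begin{proof}
If $S^x=S$, take $1\neq c\in C_S(x)$, which exists by Theorem \ref{fpf}. Otherwise $[S,S^x]=1$, and any $c$ will do by Lemma \ref{arcs}(1).
\end{proof}

\begin{corollary}\label{three}
If $G\neq1$ has trivial center and is not almost simple, then $\delta(x,y)\leq3$ for all non-trivial $x,y\in G$.
\end{corollary}
\begin{proof}
If $1\neq f\in F(G)$, then $x\mapsto f$ and $y\mapsto f$. If $F(G)=1$, the socle has two distinct simple factors $S_1$ and $S_2$. Lemma \ref{comp} gives non-trivial $c_i\in S_i$ with $x\mapsto c_1$ and $y\mapsto c_2$, and $c_1$ commutes with $c_2$.
\end{proof}

\section{Proof of Theorem \ref{strong}}\label{sec:3}

We need three known results.

\begin{lemma}[{\cite[Lemma 2.1]{mp}}]\label{frob}
The Sylow subgroups of a Frobenius complement $H$ are cyclic or generalized quaternion. If $|H|$ is even, then $H$ has a unique involution. If $|H|$ is odd, then any two elements of $H$ of prime order commute.
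\end{lemma}

It follows that, if $s$ is the smallest prime dividing $|H|$, then $H$ has a unique subgroup of order $s$, and this subgroup is central.

\begin{lemma}[{\cite[(36.2)]{asch}}]\label{hh}
Let $p,r,t$ be distinct primes with $r$ odd. Let $\gen w$ be a group of order $r$ acting faithfully on a $t$-group $Q$, and let $V$ be a faithful module for $Q\gen w$ over $\F_p$. If $t$ is odd or $Q$ is abelian, then $w$ fixes a non-zero vector of $V$.
\end{lemma}

\begin{theorem}[Kazarin \cite{kaz}]\label{kaz}
If the conjugacy class of $w$ in $G$ has prime power size, then it generates a soluble subgroup.
\end{theorem}

The main step is the following lemma. It extends the analysis of \cite[Lemmas 3.5 and 3.9, Proposition 3.10]{DLN}, and it requires no hypothesis on $G/F(G)$.

\begin{lemma}\label{key}
Let $V$ be an abelian minimal normal subgroup of $G$, let $C=C_G(V)$, and let $1\neq y\in G$. Suppose that, for every $w\in C_G(y)$ of prime order, each non-trivial element $a$ of $N_G(\gen w)$ satisfies $C_V(a)=1$. Then $C$ is nilpotent, and $G=C\rtimes C_G(w)$ for some $w\in C_G(y)$ of prime order.
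\end{lemma}
\begin{proof}
Let $V$ be a $p$-group. Let $r$ be the smallest prime dividing $|C_G(y)|$, choose $w\in C_G(y)$ of order $r$, and put $H=N_G(\gen w)$. Then $r\neq p$, and $H$ is a Frobenius complement containing $y$. If $s$ is the smallest prime dividing $|H|$, the unique subgroup of $H$ of order $s$ is central in $H$, and so it centralizes $y$. Hence $s=r$ and $H=C_G(w)$.

By hypothesis $C\cap H=1$. Thus $w$ acts on $C$ without non-trivial fixed points, so $C$ is nilpotent of order prime to $r$. Use tildes for images in $\tilde G=G/C$. It suffices to prove that $\gen{\tilde w}$ is normal in $\tilde G$, since the Frattini argument then gives $G=CH$. If $r=2$, then $w$ inverts $V$, and $\tilde w$ is central in $\tilde G$. So assume that $r$ is odd. Then $|H|$ is odd.

A Sylow $r$-subgroup $R$ of $H$ is cyclic and contains $w$, so $N_G(R)\leq H$ and $R$ is a Sylow subgroup of $G$. As $r$ is the smallest prime dividing $|H|$, the group $N_G(R)$ centralizes $R$. By Burnside's theorem $G$ has a normal $r$-complement $K$.

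Let $t\notin\{p,r\}$ be a prime. By coprime action, $w$ normalizes a Sylow $t$-subgroup $T$ of $K$. We claim that $\tilde w$ centralizes $\tilde T$. Suppose not. If $t$ is odd, put $Q=\tilde T$. If $t=2$, then $C_T(w)=1$ because $|H|$ is odd, so $C_{\tilde T}(\tilde w)=1$; in this case put $Q=Z(\tilde T)$. In both cases $\gen{\tilde w}$ acts faithfully on $Q$, and Lemma \ref{hh} gives $C_V(w)\neq1$. This contradiction proves the claim.

Since $w$ also centralizes $R$, the index of $C_{\tilde G}(\tilde w)$ in $\tilde G$ is a power of $p$. By Theorem \ref{kaz}, the normal closure $X$ of $\tilde w$ in $\tilde G$ is soluble. Now $O_p(\tilde G)=1$, because $V$ is a faithful irreducible $\tilde G$-module. So $F(X)$ is a normal $p'$-subgroup of $\tilde G$, and as such it lies in every subgroup of $p$-power index. Therefore $\tilde w\in C_X(F(X))\leq F(X)$, whence $\tilde w\in O_r(\tilde G)$. This group is cyclic, so $\gen{\tilde w}$ is normal in $\tilde G$.
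\end{proof}

Call an arc $g\mapsto h$ \emph{liftable} if either $[g,h]=1$, or $g\mapsto_2h$ and $h\in\gamma_\infty(G)$.

\begin{proposition}\label{paths}
Suppose that $G\neq1$ has trivial center and is neither Frobenius nor almost simple, and let $x,y\in G$ be non-trivial. Then $\Gamma(G)$ contains a directed path from $x$ to $y$ of length at most $4$. It also contains one of length at most $5$ whose arcs are all liftable and whose last arc joins commuting elements.
\end{proposition}
\begin{proof}
Since $Z(G)=1$, every minimal normal subgroup of $G$ lies in $\gamma_\infty(G)$.

Suppose first that $F(G)=1$, so that the socle is $N=S_1\times\dots\times S_k$ with $k\geq2$. By Theorem \ref{fpf} there is a non-trivial $u=u_1\cdots u_k\in C_N(y)$, where $u_i\in S_i$. Choose $j$ with $u_j\neq1$, and choose $i\neq j$. By Lemma \ref{comp} there is $1\neq c\in S_i$ with $x\mapsto_2c$. The path
$$x\mapsto_2c\mapsto_1u_j\mapsto_1u\mapsto_1y$$
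serves for both assertions.

Now let $V$ be an abelian minimal normal subgroup of $G$. For each $1\neq v\in V$ we have a liftable arc $x\mapsto_2v$. Suppose that there are $w\in C_G(y)$ of prime order, $1\neq a\in N_G(\gen w)$ and $1\neq v\in C_V(a)$. Then
$$x\mapsto_2v\mapsto_1a\mapsto_2w\mapsto_1y.$$
The third arc is liftable: if $[a,w]\neq1$, then $\gen w=[\gen w,\gen a]$, which forces $w\in\gamma_\infty(G)$. Again this path serves for both assertions.

In the remaining case Lemma \ref{key} applies, and $G=C\rtimes C_G(w)$ with $C=C_G(V)\leq F(G)$ and $1\neq w\in C_G(y)$. As $G$ is not Frobenius, some $1\neq a\in C_G(w)$ commutes with some $1\neq c\in C$. For any $1\neq v\in V$, the required paths are
$$x\mapsto c\mapsto_1a\mapsto_1w\mapsto_1y\qquad\text{and}\qquad x\mapsto_2v\mapsto_1c\mapsto_1a\mapsto_1w\mapsto_1y.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
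Part (1) follows from Lemma \ref{lift} and Proposition \ref{paths} applied to $\bar G=G/Z_\infty(G)$.

For (2), let $n\geq\nu(m)$. By Lemma \ref{lift}(2), the vertex set of $\Gamma_n(G)$ is $G\setminus Z_\infty(G)$. Given vertices $x$ and $y$, take the second path of Proposition \ref{paths} from $\bar x$ to $\bar y$. Lift its inner vertices to $G$, choosing the lift in $\gamma_\infty(G)$ whenever the vertex lies in $\gamma_\infty(\bar G)$. By Lemma \ref{lift}(1), an arc joining commuting elements lifts to an arc $g\mapsto_{m+1}h$. Every other arc of the path ends at an inner vertex in $\gamma_\infty(\bar G)$, so it lifts to an arc $g\mapsto_kh$ with $k=\min\{m+2,3\}$. Both $m+1$ and $k$ are at most $\nu(m)$.
\end{proof}

\section{Two examples}\label{sec:4}

In this section we prove Theorem \ref{sharp}.

\subsection{The diameters}
Fix $n\geq2$, and choose primes $r>n+1$, $t\equiv1\pmod r$ and $p\equiv1\pmod{r^2t}$. As in \cite[Section 4]{DLN}, we start from the group $H=\gen a\rtimes\gen y$, where $|a|=t$, $|y|=r^2$ and $y$ induces an automorphism of order $r$ on $\gen a$. The element $w=y^r$ is central in $H$.

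Let $\lambda\colon H\to\F_p^\times$ be a homomorphism with kernel $\gen a$, and put $\omega=\lambda(w)$. Let $X$ be the $\F_pH$-module induced from a faithful linear character of $\gen a\times\gen w$ that takes the value $\omega$ at $w$. Then $X$ is faithful, $w$ acts on it as the scalar $\omega$, and $a$ fixes no non-zero vector.

Let $A$ be the additive group of polynomials $f(\xi)$ of degree at most $n$ with coefficients in $X$. Let $h\in H$ send $f(\xi)$ to $f(\lambda(h)\xi)h$, and for $c\in\F_p$ let $\tau_c$ send $f(\xi)$ to $f(\xi+c)$. The maps $\tau_c$ form a group $E$ of order $p$, and $\tau_c^h=\tau_{c/\lambda(h)}$. Define
$$L=E\rtimes H,\qquad C=A\rtimes E,\qquad G=A\rtimes L=C\rtimes H.$$

The element $w$ acts on $X\xi^i$ as the scalar $\omega^{i+1}$, which is not $1$ for $0\leq i\leq n$. It also acts non-trivially on $E$. Hence $C_C(w)=1$. So $Z(G)\leq C_G(w)=H$, and $Z(G)=1$ because $H$ is faithful on $A$. Moreover $F(G)=C$ and $a$ centralizes $E$, so $G$ is not Frobenius. Thus the soluble group $G$ satisfies the hypotheses of Theorem \ref{strong} with $m=0$.

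\begin{lemma}\label{ball}
Let $g\in G$ and $l\in L\setminus E$. If $g\mapsto l$, then $g\in L$. Moreover, every vertex from which $y$ can be reached in at most three steps in $\Gamma(G)$ lies in $L$.
\end{lemma}
\begin{proof}
Some power of $l$ generates a conjugate of $\gen w$ or of $\gen a$, so $C_A(l)=1$. Lemma \ref{trap} gives the first assertion.

Every non-trivial $z\in\gen y$ has $C_C(z)=1$, so $g\mapsto z$ implies $g\in H$. Also $C_{\gen a}(y)=1$, so $g\mapsto y$ implies $g\in\gen y$. Going backwards from $y$, we are therefore in $\gen y\setminus\{1\}$ after one step, in $H\setminus\{1\}\subseteq L\setminus E$ after two, and in $L$ after three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $x=x_0\xi^n\in A$ with $0\neq x_0\in X$. As $x\notin L$, the directed distance from $x$ to $y$ in $\Gamma(G)$ is at least $4$. For $c\neq0$, the element $[x,{}_n\tau_c]$ is the $n$-th difference of the polynomial $x$, namely $n!\,c^nx_0\neq0$. Together with the first part of Lemma \ref{ball}, this shows that no arc of $\Gamma_n(G)$ goes from $x$ to $L$. So the directed distance from $x$ to $y$ in $\Gamma_n(G)$ is at least $5$. Theorem \ref{strong} gives the reverse inequalities.
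\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
For $m=0$ take $G=S_4$: its commuting graph is disconnected, since the Sylow $3$-subgroups are self-centralizing. For $m=1$ take $G=\GL_2(3)$, for which $\Gamma_2(G)$ is not strongly connected by \cite[Remark 3.13]{DLN}.

Let $m\geq2$, and let
$$P=\gen{\rho,y\mid\rho^{2^{m+1}}=y^2=1,\ \rho^y=\rho^{-1}}$$
act on $K=\F_3^2$, with $y$ acting as $-1$ and $\rho$ as $\mathrm{diag}(1,-1)$. Put $G=K\rtimes P$. Then $Z_\infty(G)=\gen{\rho^2}$, the hypercentral length is $m$, and $G/Z_\infty(G)\cong S_3\times S_3$. By Lemma \ref{lift}(2), the vertex set of $\Gamma_m(G)$ is $G\setminus\gen{\rho^2}$.

Let $Y=y\gen{\rho^2}$, and suppose that $g\mapsto_mz$ with $z\in Y$. As $z$ inverts $K$, Lemma \ref{trap} shows that $g\in P$, say $g=\rho^iz^j$. Then $1=[g,{}_mz]=\rho^{\pm2^mi}$, so $i$ is even and $g\in\gen{\rho^2}\cup Y$. Thus no arc of $\Gamma_m(G)$ enters $Y$ from outside. Since $m=\nu(m)-1$, the proof is complete.
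\end{proof}

\section{Almost simple groups}\label{sec:5}

Throughout this section $G$ is almost simple with socle $S$. We regard $A_5$, $A_6\cong\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(5)$, $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$ respectively, and we count ${}^2F_4(2)'$ among the sporadic groups. If $S$ has several descriptions, we fix one of them. For groups of Lie type and their automorphisms we refer to \cite{carter,GLS}.

Let $\mathcal H$ be the set of involutions of $G$, together with the elements of $S$ of order $p$ if $S$ is of Lie type in characteristic $p$.

\begin{lemma}\label{hub}
If $h,h'\in\mathcal H$, then $\delta(h,h')\leq2$.
\end{lemma}
\begin{proof}
For two involutions this is Lemma \ref{arcs}(3). So let $S$ be of Lie type in odd characteristic $p$, and let $h\in O_p(B)$ for a Borel subgroup $B$ of $S$. Any two Borel subgroups contain a common Cartan subgroup, which is non-trivial because $p$ is odd and $S$ is simple.

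If $h'\in O_p(B')$ for a Borel subgroup $B'$, then any $1\neq f\in B\cap B'$ satisfies $f\mapsto h$ and $f\mapsto h'$. If $h'$ is an involution, it normalizes the non-trivial soluble group $B\cap B^{h'}$. Then $h'\mapsto f\mapsto h$ for any $1\neq f\in F(B\cap B^{h'})$.
\end{proof}

\begin{proposition}\label{dom}
Suppose that $S$ is not of the form $\PSU_3(q)$. Then every non-trivial $x\in G$ is adjacent to an element of $\mathcal H$.
\end{proposition}

An element of even order commutes with an involution. So in the proof of Proposition \ref{dom}, which occupies the next four subsections, \emph{we assume that $x$ has odd order}. The groups $\PSU_3(q)$ are treated in Subsection \ref{unitary}. We will use the following counting lemma twice.

\begin{lemma}\label{trace}
Let $\mathcal R$ be a relation on a finite set $\Omega$, and let $p$ be a prime not dividing $|\Omega|$. Suppose that the adjacency matrix $M$ of $\mathcal R$ is nilpotent modulo $p$. Then, for every permutation $x$ of $\Omega$ preserving $\mathcal R$, there is $v\in\Omega$ with $(v,v^x)\notin\mathcal R$.
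\end{lemma}
\begin{proof}
The permutation matrix $P$ of $x$ commutes with $M$, so $MP^{-1}$ is nilpotent modulo $p$. Its trace is the number of $v$ with $(v,v^x)\in\mathcal R$. This number is thus divisible by $p$, and it cannot be $|\Omega|$.
\end{proof}

\subsection{Alternating groups}
Let $S=A_n$ with $n\geq7$. Suppose that $x$ has at least two non-trivial cycles. For two of them, choose involutions $\sigma_1$ and $\sigma_2$, each inverting the corresponding cycle and supported on it. One of $\sigma_1,\sigma_2,\sigma_1\sigma_2$ is an even involution $t$. It normalizes the abelian group generated by the cycles of $x$, so $t\mapsto x$.

Now let $x=(1,\dots,\ell)$. If $\ell=3$ or $\ell=5$, then $x$ is inverted by $(1,2)(4,5)$ or $(2,5)(3,4)$ respectively. If $\ell=7$, take $t=(1,4)(3,7)$, as in \cite[Theorem 5.2]{DLN}. If $\ell\geq9$, take $t=(1,3)(5,7)$. In both cases $t$ commutes with $t^x$, so $x\mapsto t$.

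\subsection{Groups of Lie rank at least two}
Let $S$ be of Lie type in characteristic $p$, with a BN-pair of rank at least $2$. Let $B$ be a Borel subgroup and $U=O_p(B)$. Let $W$ be the Weyl group, with length function $\ell$, longest element $w_0$ and reduced root system $\Phi$. For ${}^2F_4(q)$ we take $\Phi$ of type $I_2(8)$.

Let $\alpha\in\Phi$ be the highest root or, if $S$ is twisted, the root arising from the highest root of the ambient algebraic group. Every simple root occurs in $\alpha$ with positive coefficient. If $U_\alpha$ is the root subgroup, then $X=Z(U)\cap U_\alpha$ is a non-trivial normal subgroup of $B$.

Let $\Omega$ be the set of chambers $gB$, identified with the set of Borel subgroups, so that $|\Omega|\equiv1\pmod p$. For $c=gB$ put $X_c=gXg^{-1}$. The pair $(gB,g'B)$ has \emph{position} $w\in W$ if $g^{-1}g'\in BwB$. Put
$$D=\{w\in W\mid w(\alpha)=-\alpha\},$$
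and let $\mathcal R$ be the set of pairs of chambers with position in $D$. As $x$ has odd order, the symmetry that it induces on the Coxeter diagram is trivial or is a triality of $D_4$, and in either case it fixes $\alpha$. Hence $x$ preserves $\mathcal R$, and $X_{c^x}=(X_c)^x$ for all $c$.

\begin{lemma}\label{chamber}
There is a chamber $c$ with $(c,c^x)\notin\mathcal R$.
\end{lemma}
\begin{proof}
Suppose that $\Phi$ has type $A_2$. Then $D=\{w_0\}$, the chambers are the flags of a projective plane, and $x$ is a collineation. Take any point $v$ and a line $l$ containing $v$ and $v^x$. The flags $(v,l)$ and $(v^x,l^x)$ are not opposite, as required.

In every other type some root $\beta$ is orthogonal to $\alpha$. Right multiplication by the reflection in $\beta$ preserves $D$, so
\begin{equation}\label{sign}
\sum_{w\in D}(-1)^{\ell(w)}=0.
\end{equation}
Moreover, every simple reflection occurs in each reduced word for an element $w\in D$. Indeed, if the reflection in a simple root did not occur, that root would have the same coefficient in $w(\alpha)$ as in $\alpha$.

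Let $T_w$ be the adjacency matrix of the set of pairs with position $w$. For a simple reflection $s$, the Iwahori--Hecke relations read
$$T_vT_s=\begin{cases}T_{vs}&\text{if }\ell(vs)>\ell(v),\\ (q_s-1)T_v+q_sT_{vs}&\text{otherwise,}\end{cases}$$
where $q_s>1$ is a power of $p$. In the second case $T_vT_s\equiv-T_v\pmod p$. If $v\neq w_0$, then $\ell(vs)>\ell(v)$ for some $s$. Multiplying along a reduced word for $w\in D$, we therefore find that $T_vT_w\equiv\pm T_{v'}$ with $\ell(v')>\ell(v)$. On the other hand, $T_{w_0}T_w\equiv(-1)^{\ell(w)}T_{w_0}$.

Let $M=\sum_{w\in D}T_w$ be the adjacency matrix of $\mathcal R$. By the above and \eqref{sign}, for every $v\in W$ the matrix $T_vM$ is congruent to a (possibly empty) linear combination of matrices $T_{v'}$ with $\ell(v')>\ell(v)$. Hence $M^{\ell(w_0)+1}\equiv0\pmod p$, and Lemma \ref{trace} applies.
\end{proof}

Let $c$ be as in the lemma, and let $w\notin D$ be the position of $(c,c^x)$. The pair $(X_c,(X_c)^x)$ is conjugate to a pair of subgroups of $U_\alpha$ and $U_{w(\alpha)}$. The roots $\alpha$ and $w(\alpha)$ are not opposite, so they lie in a common positive system. Hence $\gen{X_c,(X_c)^x}$ is a $p$-group. By Lemma \ref{arcs}(1), $x\mapsto u$ for every $u\in X_c$ of order $p$, and $u\in\mathcal H$.

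\subsection{The groups $\PSL_2(q)$, $\Sz(q)$ and ${}^2G_2(q)$}

\begin{lemma}\label{dih}
Suppose that $x$ normalizes subgroups $T\unlhd N$ of $G$, where $T$ is abelian and $N/T$ is cyclic of even order. Then $x$ is adjacent to an involution of $N$.
\end{lemma}
\begin{proof}
If $|T|$ is even, use Lemma \ref{arcs}(2). Otherwise let $s\in N$ be an involution. Then $sT$ is the only involution of $N/T$, so $s^x\in sT$, and $x$ normalizes $A=[T,s]$. The involutions in $sT$ are exactly the elements of $sA$, so $[s,x]\in A$.

Let $\theta$ be the endomorphism of $A$ given by $\theta(b)=[b,x]$, and choose $k$ with $\theta^k(A)=\theta^{k+1}(A)$. There is $b\in A$ with $\theta^k([s,x])\,\theta^{k+1}(b)=1$. As $[sb,x]=[s,x]\theta(b)$, we get $[sb,{}_{k+1}x]=1$.
\end{proof}

Let $S$ be one of the groups in the title of this subsection, in characteristic $p$. By Theorem \ref{fpf}, $x$ centralizes an element $c\in S$ of prime order $r$. If $r\in\{2,p\}$, then $c\in\mathcal H$. Otherwise $C_S(c)$ is abelian and $c$ is conjugate in $S$ to its inverse; see \cite[II.8]{hup}, \cite{suz} and \cite{ward}. So Lemma \ref{dih} applies with $T=C_S(c)$ and $N=N_S(\gen c)$.

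\subsection{Sporadic groups}
Here $|G:S|\leq2$, so $x\in S$. We show that $x$ is adjacent to an involution. By Lemma \ref{arcs}(2) we may assume that $|N_S(\gen x)|$ is odd. The generators of $\gen x$ fall into $\varphi(|x|)/|N_S(\gen x):C_S(x)|$ conjugacy classes. The character tables in \cite{atlas} show that, for elements of odd order, this number is never divisible by $4$. Hence $4$ does not divide $\varphi(|x|)$, and $x$ is a $p$-element for some prime $p$.

By Lemma \ref{arcs}(2) again, we may assume that the normalizer of a Sylow $p$-subgroup of $S$ has odd order. By \cite{atlas,wil}, the pair $(S,p)$ is then in the following list.
\begin{itemize}
\item[(a)] $(\mathrm{Th},31)$, $(\mathrm B,31)$, $(\mathrm{Fi}_{23},23)$, $(\mathrm{Fi}_{24}',23)$.
\item[(b)] $(\mathrm M_{22},7)$, $(\mathrm J_3,19)$, $(\mathrm{O'N},31)$, and $(S,11)$ with $S$ one of $\mathrm M_{11}$, $\mathrm M_{12}$, $\mathrm M_{22}$, $\mathrm M_{23}$, $\mathrm{HS}$, $\mathrm{McL}$.
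\item[(c)] $(S,23)$ with $S$ one of $\mathrm M_{23}$, $\mathrm M_{24}$, $\mathrm{Co}_1$, $\mathrm{Co}_2$, $\mathrm{Co}_3$.
\item[(d)] $(\mathrm{HN},19)$, $(\mathrm B,47)$, $(\mathrm M,59)$, $(\mathrm M,71)$.
\end{itemize}
In all these cases a Sylow $p$-subgroup has order $p$. So $x$ lies in a conjugate of any subgroup of order divisible by $p$. The subgroups used below are listed in \cite{atlas}.

\medskip\noindent\emph{Case} (a). The element $x$ lies in a subgroup $2^5.\PSL_5(2)$, $2^{11}.\mathrm M_{23}$ or $2^{11}.\mathrm M_{24}$. It therefore normalizes a non-trivial $2$-group, and Lemma \ref{arcs}(2) applies.

\medskip\noindent\emph{Case} (b). Here $p\equiv3\pmod4$ and $x$ lies in a subgroup $\PSL_2(p)$. The required arc was found in \cite[Section 3]{LS}; we give a direct argument. Let $\mu$ generate the Sylow $2$-subgroup of $\F_{p^2}^\times$. Then $\mu^{p+1}=-1$, so $\mu-\mu^{-1}\in\F_p^\times$. In $\SL_2(p)$ consider
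$$\hat x=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad \hat t=\begin{pmatrix}0&-c^{-1}\\c&0\end{pmatrix},$$
where $\hat x$ represents $x$ and $c=(\mu-\mu^{-1})/b$. The trace of $[\hat x,\hat t]$ is $2+b^2c^2=\mu^2+\mu^{-2}$. As $\mu^4\neq1$, this commutator is a $2$-element. The image $t$ of $\hat t$ is thus an involution such that $\gen{t,t^x}$ is a $2$-group, and $x\mapsto t$.

\medskip\noindent\emph{Case} (c). We may assume that $x=(1,2,\dots,23)\in\mathrm M_{23}$. For a set $\Sigma$ of three points, let $E_\Sigma$ be the largest normal $2$-subgroup of its pointwise stabilizer in $\mathrm M_{23}$. The stabilizer of the two points $2$ and $3$ is $\PSL_3(4)$, acting on the other $21$ points as on a projective plane, and $E_{\{1,2,3\}}$ is the group of elations with center $1$. Let $t$ be a non-trivial elation with center $1$ whose axis is the line through $1$ and $4$. Then $t$ fixes $2$, $3$ and $4$. So it normalizes $E_{\{2,3,4\}}=(E_{\{1,2,3\}})^x$, which contains $t^x$. Hence $\gen{t,t^x}$ is a $2$-group, and $x\mapsto t$.

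\medskip\noindent\emph{Case} (d). Let $\Omega$ be the class $2A$ of involutions of $S$. The action of $S$ on $\Omega$ is primitive, with stabilizer $2.\mathrm{HS}.2$, $2.{}^2E_6(2).2$ or $2.\mathrm B$, of order prime to $p$. The permutation character $\pi$ is multiplicity-free, and it is given in \cite{BL}. For $\mathrm{HN}$ its constituents have degrees
$$1,\ 3344,\ 8910,\ 9405,\ 16929,\ 214016,\ 267520,\ 365750,\ 653125.$$
For $\mathrm B$ they have degrees
$$1,\ 96255,\ 9458750,\ 4275362520,\ 9287037474.$$
For $\mathrm M$, in the numbering of \cite{atlas},
$$\pi=\chi_1+\chi_2+\chi_4+\chi_5+\chi_9+\chi_{14}+\chi_{21}+\chi_{34}+\chi_{35}.$$
In each case exactly one non-trivial constituent $\chi$ has degree prime to $p$. For $p=19,47,59,71$ its degree is $8910$, $96255$, $18538750076$, $842609326$ respectively. The other non-trivial constituents have $p$-defect zero and vanish on $x$. Since $\pi(x)=0$, we obtain $\chi(x)=-1$.

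Join two distinct elements of $\Omega$ if they commute, and let $M$ be the adjacency matrix of this graph. Its valency $k$ is positive by Glauberman's $Z^*$-theorem, so the graph is connected by primitivity. The matrix $M$ acts as a scalar on each irreducible constituent of $\mathbb C\Omega$. The scalar $\theta$ corresponding to $\chi$ is different from $k$, since $k$ is a simple eigenvalue. If $P$ is the permutation matrix of $x$, then the number of $t\in\Omega$ joined to $t^x$ is
$$\mathrm{tr}(MP^{-1})=k+\theta\chi(x^{-1})=k-\theta\neq0.$$
For such a $t$ we have $x\mapsto_2t$. This completes the proof of Proposition \ref{dom}.

\begin{remark}\rm
Arcs to involutions were found by computer for $(\mathrm B,47)$ in \cite{DLN} and for $(\mathrm M_{23},23)$ in \cite{DMS}. The pair $(\mathrm M,71)$ is treated in \cite{DMS} using the same permutation character and a different estimate. For $(\mathrm M,59)$ both papers use a subgroup $\PSL_2(59)$, which has since been shown not to exist \cite{DLPP}. The argument in case (d) supplies the arc without this subgroup.
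\end{remark}

\subsection{The groups $\PSU_3(q)$}\label{unitary}

\begin{proposition}\label{psu}
If $S=\PSU_3(q)$ with $q\geq3$, then $\delta(x,y)\leq4$ for all non-trivial $x,y\in G$.
\end{proposition}
\begin{proof}
The group $G$ acts by collineations on the projective plane over $\F_{q^2}$, preserving the unitary polarity $\perp$. For a point $v$, let $A_v$ be the subgroup of $S$ fixing the line $v^\perp$ pointwise. If $v$ is isotropic, $A_v$ is elementary abelian of order $q$. Otherwise it is cyclic of order $(q+1)/\gcd(3,q+1)$. So $A_v$ is always non-trivial and abelian. Clearly $(A_v)^g=A_{v^g}$ for $g\in G$. In particular $A_v$ normalizes $A_u$ whenever $u\in v^\perp$.

Let $M$ be the adjacency matrix of the relation $u\notin v^\perp$ on the $q^4+q^2+1$ points. The $(u,v)$-entry of $M^2$ counts the points outside $u^\perp\cup v^\perp$, so it is $q^4$ or $q^4-q^2$. By Lemma \ref{trace} there is a point $v$ with $v^x\in v^\perp$. The abelian groups $A_v$ and $(A_v)^x$ normalize each other, so they generate a nilpotent group. Hence $x\mapsto a$ for any $1\neq a\in A_v$.

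In the same way $y\mapsto a'$ for some point $v'$ and some $1\neq a'\in A_{v'}$. Choose a point $u$ lying on both lines $v^\perp$ and $(v')^\perp$, and let $1\neq b\in A_u$. Then $a\mapsto b$ and $a'\mapsto b$.
\end{proof}

\subsection{Proof of Theorem \ref{weak}}
By Lemma \ref{lift} we may assume that $Z(G)=1$. If $G$ is not almost simple, Corollary \ref{three} gives the bound $3$. If $G$ is almost simple, the bound $4$ follows from Proposition \ref{psu}, or from Lemma \ref{hub} and Proposition \ref{dom}. It remains to prove the following.

\begin{proposition}
If $S=\Sz(q)$ with $q\geq8$, then $\Gamma(S)$ has two vertices at undirected distance at least $4$.
\end{proposition}
\begin{proof}
We use the following facts from \cite{suz}. The group $S$ is partitioned by its $q^2+1$ Sylow $2$-subgroups and by three classes of cyclic Hall subgroups, of orders $q-1$ and $q\pm\sqrt{2q}+1$. Their normalizers are Frobenius groups of orders $q^2(q-1)$, $2(q-1)$ and $4(q\pm\sqrt{2q}+1)$.

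For $g\neq1$, let $P(g)$ be the member of the partition containing $g$, and let $K(g)$ be its normalizer. If $g^h\in K(g)$, then $g^h\in P(g)$, and so $h\in K(g)$. By Lemma \ref{trap},
\begin{equation}\label{inn}
f\mapsto g\quad\text{implies}\quad f\in K(g).
\end{equation}

Let $T$ be a cyclic subgroup of order $e=q-\sqrt{2q}+1$, let $N=N_S(T)$, and let $1\neq x\in T$. If $x\mapsto g\neq1$, then $x\in K(g)$, and comparing orders gives $P(g)=T$. Together with \eqref{inn}, this shows that every neighbor of a non-trivial element of $T$ lies in $N$.

Let $\mathcal O$ be the set of Sylow $2$-subgroups of $S$ that meet $N$ non-trivially. As $N$ has $e$ involutions, $1\leq|\mathcal O|\leq e$. The average of $|\mathcal O\cap\mathcal O^h|$ over $h\in S$ is
$$\frac{|\mathcal O|^2}{q^2+1}\leq\frac{q-\sqrt{2q}+1}{q+\sqrt{2q}+1}<1.$$
So we can choose $h$ with $\mathcal O\cap\mathcal O^h=\emptyset$. Then $T\neq T^h$ and, since $N\setminus T$ consists of $2$-elements, $N\cap N^h=1$.

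Suppose that $\delta(x,x^h)\leq3$. Then there are non-trivial elements $g\in N$ and $g'\in N^h$ which are equal or adjacent. If $g\in T$, then $g'\in N\cap N^h$, which is impossible. Similarly $g'\notin T^h$. So $g$ and $g'$ are $2$-elements, and \eqref{inn} gives $P(g)=P(g')$. This subgroup belongs to $\mathcal O\cap\mathcal O^h$, a contradiction.
\end{proof}

\end{document}
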